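\documentclass[12pt]{amsart}
\usepackage{amssymb,amsmath}
\usepackage[margin=1.1in]{geometry}

\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{example}[thm]{Example}

\newcommand{\C}{\mathbb{C}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\E}{\mathbf{E}}
\newcommand{\Prob}{\mathbf{P}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\Log}{Log}
\DeclareMathOperator{\Vol}{Vol}
\DeclareMathOperator{\RE}{Re}
\DeclareMathOperator{\IM}{Im}
\DeclareMathOperator{\erf}{erf}
\DeclareMathOperator{\artanh}{artanh}

\title{Extremal Volumes of Amoebas of Linear Spaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

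\begin{abstract}
Mikhalkin proved that the amoeba of a generic $k$-plane in $(\C^*)^{2k}$ has volume at most $\pi^{2k}/2$, and he asked for the maximal volume. We determine it up to an absolute constant: for every $k$, the amoeba of a random $k$-plane has expected volume at least $\pi^{2k}/700$. This is exponentially larger than the value $\pi^{2k}/2^k$ given in the literature for real planes.

Furthermore, we show that the latter value is not correct for all generic real planes once $k \geq 3$. We also prove a conjecture of Nisse, which identifies the lines in $(\C^*)^3$ whose amoebas have minimal area.
\end{abstract}

\maketitle

\section{Introduction}

The \emph{amoeba} $\cA(V)$ of a variety $V \subset (\C^*)^n$ is its image under the map
\[
\Log : (\C^*)^n \to \R^n, \qquad (z_1,\ldots,z_n) \mapsto (\log|z_1|,\ldots,\log|z_n|).
\]
Amoebas go back to Gelfand, Kapranov and Zelevinsky \cite{GKZ}, and their size carries geometric information. For plane curves, Passare and Rullg{\aa}rd \cite{PR} bounded the area in terms of the Newton polygon, and Mikhalkin and Rullg{\aa}rd \cite{MR} showed that the extremal curves are the simple Harnack curves. In higher dimension, the natural counterparts of plane curves are the $k$-dimensional varieties in $(\C^*)^{2k}$. Their amoebas have finite volume \cite{MN1,Mik}.

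In this article we consider the simplest such varieties. A \emph{$k$-plane} is the nonempty intersection of $(\C^*)^{2k}$ with a $k$-dimensional projective subspace of $\PP^{2k}$. It is \emph{generic} if no Pl\"ucker coordinate of this subspace vanishes. For generic $k$-planes, Mikhalkin \cite[(3.1)]{Mik} proved
\begin{equation}\label{Equ:Mikhalkin}
\frac{\pi^{2k}}{\binom{2k}{k}} \ \leq \ \Vol \cA(V) \ \leq \ \frac{\pi^{2k}}{2},
\end{equation}
and he asked for the maximal and the minimal volume \cite[Problem 3.1]{Mik}. The two bounds differ by a factor of order $4^k/\sqrt{k}$. Between them lies the value $\pi^{2k}/2^k$, which Madani and Nisse \cite[Corollary 7.1]{MN2} and Nisse and Passare \cite[Theorem 1.2]{NP} state for generic real planes. Recently, Nisse \cite{Nisse} showed that the lower bound is strict for $k \geq 2$. We follow the account of the problem given there. We are not aware of an earlier result which determines the exponential growth rate of the maximal volume.

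Our main theorem says that the upper bound in \eqref{Equ:Mikhalkin} has the right order of magnitude. By a \emph{random $k$-plane} we mean one drawn from the unitarily invariant probability measure on the Grassmannian.

\begin{thm}\label{Thm:Main}
Let $k \geq 1$ and let $V \subset (\C^*)^{2k}$ be a random $k$-plane. Then
\[
\E\, \Vol \cA(V) \ \geq \ \frac{\pi^{2k}}{\min\{k+1,\,700\}}.
\]
\end{thm}

For $k = 1$ this is an equality. Since a random plane is almost surely generic, we obtain the following answer to the question about the maximal volume.

\begin{cor}\label{Cor:Main}
Let $M_k$ be the supremum of $\Vol\cA(V)$ over all generic $k$-planes in $(\C^*)^{2k}$. Then
\[
\frac{\pi^{2k}}{700} \ \leq \ M_k \ \leq \ \frac{\pi^{2k}}{2} \qquad \text{for all } k \geq 1.
\]
\end{cor}

We do not determine the exact value of $M_k$, and we do not solve the problem of the minimal volume.

\medskip
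\textbf{Further contributions.}
\textbf{1.} The value $\pi^{2k}/2^k$ is attained by some generic real planes, see Example \ref{Ex:Veronese}. However, contrary to the statement quoted above, it is not the volume for all of them.

\begin{thm}\label{Thm:Real}
There exists $\lambda > 1$ such that for every $k \geq 3$ a nonempty open set of generic real $k$-planes satisfies
\[
\Vol\cA(V) \ > \ \lambda^{\lfloor k/3 \rfloor}\cdot \frac{\pi^{2k}}{2^k}.
\]
\end{thm}

\textbf{2.} For distinct $q_1,q_2,q_3 \in \C$ consider the line
\[
\ell_q \ = \ \{(z-q_1,z-q_2,z-q_3) : z \neq q_1,q_2,q_3\} \ \subset \ (\C^*)^3.
\]
Its amoeba is a surface in $\R^3$. Nisse \cite{Nisse} showed that the infimum of its area lies between $\frac{\sqrt3}{2}\pi^2$ and $\frac{1+\sqrt2}{2}\pi^2$. He conjectured that it is attained exactly by the equispaced configurations. We confirm this.

\begin{thm}\label{Thm:Lines}
The area of $\cA(\ell_q)$ is minimal if and only if one of the points $q_1,q_2,q_3$ is the midpoint of the other two. Moreover, for $q = (-1,\rho,1)$ with $\rho \in (-1,1)$, the area is a strictly increasing function of $|\rho|$.
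\end{thm}

The article is organized as follows. In Section \ref{Sec:Prelim} we express the volume through the sizes of the fibers of $\Log$. In Section \ref{Sec:Random} we estimate these fibers for random planes and prove Theorem \ref{Thm:Main}. Sections \ref{Sec:Real} and \ref{Sec:Lines} contain the proofs of Theorems \ref{Thm:Real} and \ref{Thm:Lines}. Section \ref{Sec:Outlook} lists the questions which remain open.

\section{Preliminaries}\label{Sec:Prelim}

\subsection{Planes and Their Fibers}
Throughout the article we write $m = 2k+1$. Let $A \in \C^{m \times (k+1)}$ have rank $k+1$ and nonzero rows $a_0,\ldots,a_{2k}$, which we regard as linear forms on $\C^{k+1}$. Every $k$-plane is of the form
\[
V_A \ = \ \left\{\left(\frac{a_1(x)}{a_0(x)},\ldots,\frac{a_{2k}(x)}{a_0(x)}\right) : [x] \in \PP^k,\ a_j(x) \neq 0 \text{ for all } j\right\},
\]
and we identify $V_A$ with an open subset of $\PP^k$. We give $\PP^k$ the metric induced by the unit sphere of $\C^{k+1}$, so that its volume is $\pi^k/k!$. Let $J(x)$ be the absolute value of the Jacobian of $\Log : V_A \to \R^{2k}$ at $x$. Let $N(x)$ be the number of points of $V_A$ with the same image as $x$. We call $V_A$ \emph{nondegenerate} if $J$ is not identically zero.

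We use square brackets for real $m \times m$ matrices which are specified by their $j$-th row. A complex entry stands for two columns, namely its real and its imaginary part. Let $e_0,\ldots,e_k$ be the standard basis of $\C^{k+1}$, and write $a_j = (p_j,a_j')$ with $p_j \in \C$ and $a_j' \in \C^k$. Then
\begin{equation}\label{Equ:Jacobian}
J(e_0) \ = \ \bigl|\det [\,1,\ a_j'/p_j\,]\bigr|,
\end{equation}
as one sees by subtracting the row $j = 0$ from all other rows.

For generic planes the next lemma is known, see \cite[Theorem 1.2]{NP}, \cite[Proposition 3.1]{MN2} and \cite[Proposition 8]{Mik}. We include the proof, since we also need it for some special planes. Let $T = (\R/\pi\Z)^{2k}$.

\begin{lemma}\label{Lem:Volume}
Let $V$ be a nondegenerate $k$-plane. For almost every $\theta \in T$ there is exactly one point $z(\theta) \in V$ whose arguments are $\theta$ modulo $\pi$, and $\Log z(\theta)$ is a regular value of $\Log|_V$. Furthermore,
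\[
\int_{\PP^k} J \ = \ \pi^{2k} \qquad \text{and} \qquad
\Vol\cA(V) \ = \ \int_{\PP^k} \frac{J}{N} \ = \ \int_T \frac{d\theta}{N(z(\theta))}.
\]
\end{lemma}

\begin{proof}
Let $w \in \C^k$ be affine coordinates on the closure of $V$ in $\C^{2k}$, and let $C = (\partial \log z_j/\partial w_l)$. The differentials of $\Log$ and of the argument map are $(\RE C,\,-\IM C)$ and $(\IM C,\,\RE C)$. Hence their Jacobians have the same absolute value.

The conditions $\IM(e^{-i\theta_j}z_j) = 0$ form a system of $2k$ real affine equations for $w$. Its determinant $D(\theta)$ is a trigonometric polynomial. At a point of $V$ with arguments $\theta$, the Jacobian of the argument map is $\pm D(\theta)/\prod_j|z_j|$. Since $V$ is nondegenerate, there is a $\theta$ with $D(\theta) \neq 0$ for which the solution has no vanishing coordinate. By Cramer's rule and analyticity, the same holds for almost every $\theta$. Thus the argument map carries the measure $J\,dx$ to the Lebesgue measure on $T$. The remaining claims follow from Sard's theorem and the area formula for $\Log$.
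\end{proof}

\subsection{Second Moments of Determinants}
Let $\nu$ be a finite measure and let $v$ be a square integrable function with values in $\R^m$. Expanding both determinants over permutations gives Andr\'eief's classical identity
\begin{equation}\label{Equ:Andreief}
\int \det\bigl(v(\omega_1),\ldots,v(\omega_m)\bigr)^2 \, d\nu(\omega_1)\cdots d\nu(\omega_m) \ = \ m!\,\det \int v v^t \, d\nu.
\end{equation}

\section{Amoebas of Random Planes}\label{Sec:Random}

In this section we prove Theorem \ref{Thm:Main}. We first describe the strategy. In Section \ref{SubSec:Point} we reduce the problem to a single fiber. In Section \ref{SubSec:Main} we state the key estimate and deduce the theorem from it. The estimate itself is proved in Section \ref{SubSec:Key}.

\subsection{Outline of the Method}
By Lemma \ref{Lem:Volume}, the amoeba is large if typical fibers are small. Hence, for given $x$, we have to count the solutions $y$ of the equations
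\[
|a_j(y)| \ = \ |a_j(x)|, \qquad 0 \leq j \leq 2k.
\]
We use the method of Kac and Rice, see \cite{AW}. It leads to the product of the absolute values of two dependent determinants. The arithmetic-geometric mean inequality bounds this product by a sum of two squares, and these can be integrated exactly. This gives the bound $\pi^{2k}/(k+1)$.

To remove the dependence on $k$, we observe that a typical point has a definite supply of small coordinates, whereas a point with a distant companion in its fiber tends to have fewer of them. Therefore we count companions only for points with enough small coordinates.

\subsection{Reduction to a Single Point}\label{SubSec:Point}
Let the entries of $A$ be independent complex Gaussians with density $\pi^{-1}e^{-|z|^2}$. Then $V_A$ is a random $k$-plane. We denote probability and expectation by $\Prob$ and $\E$. By \eqref{Equ:Jacobian}, almost surely $J(e_0) > 0$, so $V_A$ is nondegenerate.

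The law of $A$ is invariant under the unitary group of $\C^{k+1}$, which acts transitively on $\PP^k$. Thus Lemma \ref{Lem:Volume} gives $\E J(e_0) = \pi^k k!$, and
\[
d\Prob_* \ = \ \frac{J(e_0)}{\pi^k k!}\, d\Prob
\]
is a probability measure. We write $\E_*$ for its expectation. Let $n$ be the number of points $y \neq [e_0]$ of $V_A$ with $\Log y = \Log\, [e_0]$ and $J(y) \neq 0$. Fibers over critical values are negligible by Lemma \ref{Lem:Volume}, so the same invariance yields
\begin{equation}\label{Equ:Reduction}
\E\,\Vol\cA(V_A) \ = \ \pi^{2k}\ \E_*\left[\frac{1}{1+n}\right].
\end{equation}

Let $r_j = |p_j| = |a_j(e_0)|$, and let $R(\delta)$ be the number of indices $j$ with $r_j \leq \delta$.

\begin{lemma}\label{Lem:Small}
Let $B_0$ be the event that $R(\delta) \geq m\delta/2 - 1$ for all $\delta \in (0,\frac12]$. Then
\[
\Prob_*(B_0) \ \geq \ \frac12 - \sqrt{\frac{2}{m}}.
\]
\end{lemma}

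\begin{proof}
By \eqref{Equ:Jacobian}, we have $J(e_0)\prod_j r_j = |\det[\,r_j,\ r_j a_j'/p_j\,]|$. Given the $p_j$, the last $2k$ columns of this matrix consist of independent centered real Gaussians of variance $\frac12$. By rotation invariance in $\R^m$, the conditional expectation of the right hand side is a constant multiple of the Euclidean norm $\|r\|$. Under $\Prob$, each $r_j$ has density $2r_je^{-r_j^2}$. Hence, under $\Prob_*$, the vector $r$ has a density proportional to $\|r\|e^{-\|r\|^2}$ on $\R_{>0}^m$.

We compare this law with the law $\Prob_0$ whose density is proportional to $e^{-\|r\|^2}$. Under $\Prob_0$, the variables $\erf(r_j)$ are independent and uniform on $(0,1)$. Let $U_1 < \cdots < U_m$ be their order statistics. Note that $\erf(\delta) \geq \delta$ on $[0,\frac12]$, since $\erf$ is concave there and $\erf(\frac12) > 0.52$.

Suppose that $B_0$ fails at $\delta$, and put $i = R(\delta)+1$. Then $i < m\delta/2$ and
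\[
U_i \ > \ \erf(\delta) \ \geq \ \delta \ > \ 2i/m.
\]
Given $U_{i+1},\ldots,U_m$, the variable $U_i$ is the maximum of $i$ independent uniform points in $(0,U_{i+1})$. Thus $U_m/m,\ldots,U_2/2,U_1$ is a nonnegative martingale with mean $1/(m+1)$. By Doob's maximal inequality, it exceeds $2/m$ with probability less than $\frac12$. Hence $\Prob_0(B_0) \geq \frac12$.

Finally, $\E_0\|r\|^2 = m/2$ and $\E_0\|r\|^4 = m(m+2)/4$. H\"older's inequality gives
\[
(\E_0\|r\|)^2 \ \geq \ \frac{(\E_0\|r\|^2)^3}{\E_0\|r\|^4} \ = \ \frac{m}{m+2}\,\E_0\|r\|^2.
\]
So the relative density $\|r\|/\E_0\|r\|$ has variance at most $2/m$ under $\Prob_0$. Therefore $|\Prob_*(B_0) - \Prob_0(B_0)| \leq \sqrt{2/m}$.
\end{proof}

\subsection{The Expected Volume}\label{SubSec:Main}
Let $\mu$ be the probability measure on $(0,\frac12)\times(0,\pi)$ which is proportional to $\sin^{2k+1}\tau\,du\,d\tau$. On this rectangle we define
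\begin{equation}\label{Equ:h}
h \ = \ \frac{\sin^2\tau}{2\,(u^{-1}-1+\cos\tau)}, \qquad \text{so that} \qquad \frac{u\sin^2\tau}{2} \ \leq \ h \ \leq \ 1.
\end{equation}

\begin{prop}\label{Prop:Key}
Let $\kappa \geq 0$ and let $C : (0,1] \to \R_{>0}$ be continuous. Let $B$ be an event such that $\one_B \leq C(h)\,2^{R(\kappa h)}$ for all $h \in (0,1]$. Then
\[
\E_*[\,n\,\one_B\,] \ \leq \ k\left(1+\frac{\kappa^4}{2}\right)^3 \int C(h)\,e^{\kappa^2 m h}\,d\mu.
\]
\end{prop}

We postpone the proof and first derive the main theorem.

\begin{proof}[Proof of Theorem \ref{Thm:Main}]
For $\kappa = 0$, $C = 1$ and the sure event $B$, Proposition \ref{Prop:Key} says $\E_* n \leq k$. By \eqref{Equ:Reduction} and Jensen's inequality, the expected volume is at least $\pi^{2k}/(k+1)$.

Now let $k \geq 700$. Then $\Prob_*(B_0) > 0.45$ by Lemma \ref{Lem:Small}. The event $B_0$ satisfies the hypothesis of Proposition \ref{Prop:Key} with $\kappa = \frac16$ and $C(h) = 2^{1-mh/12}$. We have
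\[
\frac{\log 2}{12} - \frac{1}{36} \ > \ \frac{1}{34} \qquad \text{and} \qquad \left(1+\frac{\kappa^4}{2}\right)^3 \ < \ 1.002.
\]
Using \eqref{Equ:h} and integrating first over $u$, we obtain
\[
\int e^{-mh/34}\,d\mu \ \leq \ \frac{136}{m}\cdot\frac{\int_0^\pi \sin^{2k-1}\tau\,d\tau}{\int_0^\pi \sin^{2k+1}\tau\,d\tau} \ = \ \frac{136}{m}\cdot\frac{2k+1}{2k} \ = \ \frac{68}{k}.
\]
Hence $\E_*[n\one_{B_0}] \leq 1.002\cdot 2\cdot 68 < 137$. By the Cauchy--Schwarz inequality,
\[
\E_*\left[\frac{1}{1+n}\right] \ \geq \ \frac{\Prob_*(B_0)^2}{\E_*[(1+n)\one_{B_0}]} \ > \ \frac{0.45^2}{138} \ > \ \frac{1}{700}.
\]
The theorem follows from \eqref{Equ:Reduction}.
\end{proof}

\subsection{Counting the Points in a Fiber}\label{SubSec:Key}

\begin{proof}[Proof of Proposition \ref{Prop:Key}]
\emph{Step 1: An integral bound for $n$.}
Every point counted by $n$ has a representative $y = (\alpha,\eta) \in \R_{\geq 0}\times\C^k$ with $\eta \neq 0$ and $|a_j(y)| = r_j$ for all $j$. Almost surely $\alpha = 0$ does not occur. Indeed, given the $a_j'$, the vectors $(|a_j'(\eta)|)_j$ with $\eta \in \C^k$ form a null set in $\R^m$, while $r$ has a density. Hence $n$ is the number of nondegenerate zeros of
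\[
G(y) \ = \ \bigl(\log|a_j(y)| - \log r_j\bigr)_{0 \leq j \leq 2k}
\]
in $\Omega = \R_{>0}\times(\C^k\setminus\{0\}) \subset \R^m$.

Let $K \subset \Omega$ be open and relatively compact, and let $n_K$ count the nondegenerate zeros in $K$. By the inverse function theorem,
\[
n_K \ \leq \ \liminf_{\eps\to0}\ (2\eps)^{-m}\int_K \one_{\{\|G(y)\|_\infty<\eps\}}\,|\det DG(y)|\,dy.
\]
Fatou's lemma gives $\E[J(e_0)\,n_K\one_B] \leq \liminf_{\eps \to 0}\int_K I_\eps(y)\,dy$, where
\[
I_\eps(y) \ = \ (2\eps)^{-m}\ \E\Bigl[\one_B\,\one_{\{\|G(y)\|_\infty<\eps\}}\,J(e_0)\,|\det DG(y)|\Bigr].
\]

\emph{Step 2: Separating the two determinants.}
Fix $y = (\alpha,\eta) \in \Omega$ and put
\begin{equation}\label{Equ:Parameters}
\beta = \|\eta\|, \qquad \sigma = 1+\alpha^2+\beta^2, \qquad D = \sqrt{\sigma^2-4\alpha^2}, \qquad h = \frac{\beta^2}{D}, \qquad \delta = \kappa h.
\end{equation}
We will see in Step 4 that this $h$ agrees with \eqref{Equ:h}. We have
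\begin{equation}\label{Equ:D}
D^2 \ = \ \bigl((1-\alpha)^2+\beta^2\bigr)\bigl((1+\alpha)^2+\beta^2\bigr),
\end{equation}
so $h \leq 1$. In $I_\eps(y)$ we bound $\one_B$ by $C(h)2^{R(\delta)}$. The resulting expectation is invariant under unitary transformations of $\eta$, so we may assume $y = \alpha e_0+\beta e_1$.

Write $a_j = (p_j,c_j,b_j)$ with $b_j \in \C^{k-1}$, and let $q_j = a_j(y) = \alpha p_j+\beta c_j$. Then
\[
|\det DG(y)| \ = \ \bigl|\det[\,\RE(p_j/q_j),\ c_j/q_j,\ b_j/q_j\,]\bigr|.
\]
We substitute $c_j = (q_j-\alpha p_j)/\beta$ here and in \eqref{Equ:Jacobian}. Column operations give
\[
J(e_0) = \frac{1}{\beta^2}\left|\det\left[1,\frac{q_j}{p_j},\frac{b_j}{p_j}\right]\right|, \qquad
|\det DG(y)| = \frac{\alpha}{\beta^2}\left|\det\left[1,\frac{p_j}{q_j},\frac{b_j}{q_j}\right]\right|.
\]
Define vectors in $\R\times\C^k = \R^m$ by
\[
v_j \ = \ |p_j|\left(1,\frac{q_j}{p_j},\frac{b_j}{p_j}\right), \qquad v_j' \ = \ |q_j|\left(1,\frac{p_j}{q_j},\frac{b_j}{q_j}\right).
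\]
By the arithmetic-geometric mean inequality,
\[
J(e_0)\,|\det DG(y)| \ \leq \ \frac{\alpha}{\beta^4}\cdot\frac{\det[v_j]^2+\det[v_j']^2}{2\,\prod_j|p_jq_j|}.
\]
Let $\nu_\eps$ be the law of a single triple $(p,q,b)$, multiplied by the weight
\[
\frac{1+\one_{\{|p|\leq\delta\}}}{|pq|}\cdot\frac{\one_{\{|\log|q/p||<\eps\}}}{2\eps}.
\]
The rows of $A$ are independent, so \eqref{Equ:Andreief} yields
\begin{equation}\label{Equ:Ieps}
I_\eps(y) \ \leq \ C(h)\,\frac{\alpha\, m!}{2\beta^4}\left(\det\int vv^t\,d\nu_\eps+\det\int v'(v')^t\,d\nu_\eps\right).
\end{equation}

\emph{Step 3: The moment matrices.}
The pair $(p,q)$ has density $(\pi\beta)^{-2}\exp(-|p|^2-|q-\alpha p|^2/\beta^2)$. Write $|p| = r$ and $q = p\,e^{t+i\phi}$. In these variables $\nu_\eps$ is given by
\[
(1+\one_{\{r\leq\delta\}})\,\frac{2re^t}{\pi\beta^2}\,\exp\left(-r^2\,\frac{\beta^2+|e^{t+i\phi}-\alpha|^2}{\beta^2}\right) dr\,d\phi\,\frac{dt}{2\eps}, \qquad |t|<\eps.
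\]
The first three coordinates of $v$ are $r(1,e^t\cos\phi,e^t\sin\phi)$, and those of $v'$ are $r(e^t,\cos\phi,-\sin\phi)$. Given $(p,q)$, the other $2k-2$ coordinates of either vector are independent centered Gaussians of variance $\frac12$. So both moment matrices in \eqref{Equ:Ieps} consist of a $3\times3$ block and a scalar block of size $2k-2$.

As $\eps\to0$, they converge uniformly on $K$ to the matrices obtained by setting $t = 0$. The two limits have the same determinant, which we now bound. Put
\[
Q \ = \ \beta^2+|e^{i\phi}-\alpha|^2 \ = \ \sigma-2\alpha\cos\phi, \qquad \text{so that} \qquad \int_0^{2\pi}\frac{d\phi}{Q} \ = \ \frac{2\pi}{D}.
\]
The entry of the scalar block is half of the total mass. Integrating over $r$, we find that it equals
\[
\frac12\int_0^{2\pi}\frac{2-e^{-\delta^2Q/\beta^2}}{\pi Q}\,d\phi \ \leq \ \frac1D+\frac{\delta^2}{\beta^2} \ = \ \frac{1+\kappa^2h}{D}.
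\]

For the $3\times3$ block, note that $Q \leq (1+\alpha)^2+\beta^2$. Hence $\delta^2Q/\beta^2 = \kappa^2\beta^2Q/D^2 \leq \kappa^2$ by \eqref{Equ:D}, and
\[
\int_0^\infty(1+\one_{\{r\leq\delta\}})\,\frac{2r^3}{\pi\beta^2}\,e^{-r^2Q/\beta^2}\,dr
\ \leq \ \frac{\beta^2}{\pi Q^2}\left(1+\int_0^{\kappa^2}\! xe^{-x}\,dx\right)
\ \leq \ \frac{\beta^2}{\pi Q^2}\left(1+\frac{\kappa^4}{2}\right).
\]
So, in the semidefinite order, this block is at most $(1+\kappa^4/2)\beta^2/\pi$ times the Gram matrix of $1,\cos\phi,\sin\phi$ with respect to $d\phi/Q^2$. Differentiating $\int d\phi/Q$ with respect to $\sigma$ and $\alpha$, and integrating by parts for the third integral, we get
\[
\int_0^{2\pi}\frac{d\phi}{Q^2} = \frac{2\pi\sigma}{D^3}, \qquad
\int_0^{2\pi}\frac{\cos\phi\,d\phi}{Q^2} = \frac{4\pi\alpha}{D^3}, \qquad
\int_0^{2\pi}\frac{\sin^2\phi\,d\phi}{Q^2} = \frac{2\pi}{D(\sigma+D)}.
\]
Call these numbers $g_0,g_1,g_2$. The Gram determinant is
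\[
g_2\,\bigl(g_0(g_0-g_2)-g_1^2\bigr) \ = \ \frac{8\pi^3}{D^4(\sigma+D)^2}.
\]
Let $W(h) = (1+\kappa^4/2)^3\,C(h)\,e^{\kappa^2mh}$. Altogether, the right hand side of \eqref{Equ:Ieps} converges uniformly on $K$ to a function which is at most
\[
W(h)\cdot\frac{8\,m!\ \alpha\beta^2}{D^{2k+2}(\sigma+D)^2}.
\]

\emph{Step 4: Integration over $y$.}
We let $K$ exhaust $\Omega$. The unit sphere of $\C^k$ has area $2\pi^k/(k-1)!$, so
\begin{equation}\label{Equ:Double}
\E_*[\,n\,\one_B\,] \ \leq \ \frac{16\,m!}{k!\,(k-1)!}\int_0^\infty\!\!\int_0^\infty W(h)\,\frac{\alpha\beta^{2k+1}}{D^{2k+2}(\sigma+D)^2}\,d\alpha\,d\beta.
\end{equation}
The substitution $\alpha+i\beta = \tanh\frac{s+i\tau}{2}$ maps the half strip $s>0$, $0<\tau<\pi$ bijectively onto the positive quadrant. With $c = \cosh s+\cos\tau$ we have
\[
\alpha = \frac{\sinh s}{c}, \qquad \beta = \frac{\sin\tau}{c}, \qquad \sigma = \frac{2\cosh s}{c}, \qquad D = \frac2c, \qquad d\alpha\,d\beta = \frac{ds\,d\tau}{c^2}.
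\]
Finally, let $u = 1/(1+\cosh s) \in (0,\frac12)$. Then $h = \sin^2\tau/(2c)$ is the function in \eqref{Equ:h}, and
\[
\frac{\alpha\beta^{2k+1}}{D^{2k+2}(\sigma+D)^2}\,d\alpha\,d\beta \ = \ \frac18\left(\frac{\sin\tau}{2}\right)^{2k+1}du\,d\tau \ = \ \frac{(k!)^2}{16\,m!}\,d\mu.
\]
In the last step we used $\int_0^\pi(\frac12\sin\tau)^{2k+1}d\tau = (k!)^2/m!$. Hence the right hand side of \eqref{Equ:Double} equals $k\int W(h)\,d\mu$.
\end{proof}

\section{Amoebas of Real Planes}\label{Sec:Real}

In this section we show that the volume is not constant on generic real planes. We begin with planes for which the value $\pi^{2k}/2^k$ is correct.

\begin{example}\label{Ex:Veronese}
Identify $\C^{k+1}$ with the polynomials $f$ of degree at most $k$, and let $a_0,\ldots,a_{2k}$ be the evaluations at distinct real points. This plane is real and generic. The point $\Log f$ determines the polynomial $|f|^2$ on $\R$ up to a positive factor. So the fiber of a general $f$ is obtained by conjugating any subset of its roots. Thus $N = 2^k$ almost everywhere, and the volume is $\pi^{2k}/2^k$. For $k=1$ this is the area $\pi^2/2$ of the amoeba of a line.
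\end{example}

The next lemma allows us to work with special planes instead of generic ones.

\begin{lemma}\label{Lem:Continuity}
The nondegenerate $k$-planes form an open set, on which $V \mapsto \Vol\cA(V)$ is continuous.
\end{lemma}

\begin{proof}
Openness is clear. Let $V_l \to V$ with $V$ nondegenerate. For almost every $\theta$, the linear system in the proof of Lemma \ref{Lem:Volume} is invertible, so $z_{V_l}(\theta) \to z_V(\theta)$. Moreover, $\Log z_V(\theta)$ is a regular value. This means that $V$ meets the compact torus over it transversally. The number of intersection points does not change under small perturbations of the plane and of the torus. Hence $N_{V_l}(z_{V_l}(\theta)) = N_V(z_V(\theta))$ for large $l$. The claim follows from Lemma \ref{Lem:Volume} by dominated convergence.
\end{proof}

\begin{proof}[Proof of Theorem \ref{Thm:Real}]
Consider the real $3$-plane
\[
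P \ = \ \{(p,\ p-1,\ q,\ q-1,\ w-p,\ w-q)\} \ \subset \ (\C^*)^6.
\]
The differential of $\Log$ is block triangular. It is invertible if $p,q \notin \R$ and $p,q,w$ are not collinear. So $P$ is nondegenerate.

Take such a point, with $q \neq \bar p$. A point $(p',q',w')$ in its fiber satisfies $p' \in \{p,\bar p\}$ and $q' \in \{q,\bar q\}$, and $w'$ lies on two circles with the distinct centers $p'$ and $q'$. Hence $N \leq 8$ almost everywhere. If, in addition,
\[
|w-p|+|w-q| \ < \ |p-\bar q|,
\]
then the circles are disjoint for $(p',q') = (p,\bar q)$ and for $(p',q') = (\bar p,q)$, so $N = 4$. This inequality holds whenever $p,q,w$ are close to $i$. By Lemma \ref{Lem:Volume}, there is a $\lambda>1$ with $\Vol\cA(P) > \lambda\,\pi^6/8$.

Now let $V$ be the product of $\lfloor k/3\rfloor$ copies of $P$ and of $k-3\lfloor k/3\rfloor$ copies of the line $\{(p,p-1)\}$. It is a nondegenerate real $k$-plane, and its amoeba is the product of the amoebas of the factors. Thus $\Vol\cA(V) > \lambda^{\lfloor k/3\rfloor}\pi^{2k}/2^k$. By Lemma \ref{Lem:Continuity}, this persists in a neighborhood of $V$. The generic planes are open and dense among the real planes, which proves the theorem.
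\end{proof}

\section{Lines with Amoebas of Minimal Area}\label{Sec:Lines}

In this section we prove Theorem \ref{Thm:Lines}. Let $r_j = |z-q_j|$, and let $J_{ij}$ be the absolute value of the Jacobian of $z \mapsto (\log r_i,\log r_j)$. The area element of $\Log$ on $\ell_q$ is $(J_{12}^2+J_{23}^2+J_{13}^2)^{1/2}$. By Lemma \ref{Lem:Volume} for $k=1$, we have $\int_\C J_{ij} = \pi^2$.

We first recall the reduction to real lines from \cite{Nisse}. If the $q_j$ are not collinear, then $\Log$ is injective on $\ell_q$. By the triangle inequality for vector valued integrals, the area is then at least $\sqrt3\,\pi^2$. If the $q_j$ are collinear, then $\Log$ is two-to-one almost everywhere, and the area is at most $\frac32\pi^2 < \sqrt3\,\pi^2$. Similarities of $\C$ and permutations of the $q_j$ preserve the area. Hence it suffices to consider
\[
q \ = \ (-1,\rho,1) \qquad \text{with } \rho = \cos\delta \text{ and } 0<\delta\leq\pi/2.
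\]
We have to show that the corresponding area $S(\delta)$ is strictly decreasing in $\delta$. The next lemma gives coordinates in which only the domain of integration depends on $\delta$.

\begin{lemma}\label{Lem:Coordinates}
Let $F(\xi,\eta) = \sqrt{2+2\xi^2+(1+\eta)^2}$. For $(\alpha,\beta) \in (0,\pi)^2$ put
\[
\delta_- \ = \ |\alpha-\beta|, \qquad \delta_+ \ = \ \pi-|\pi-\alpha-\beta|.
\]
Then
\[
S(\delta) \ = \ \frac12\int_{\{\delta_-<\delta<\delta_+\}} F(\cos\alpha,\cos\beta)\ \frac{d\alpha\,d\beta}{\sin\alpha\,\sin\beta}.
\]
\end{lemma}

\begin{proof}
We integrate over the upper half plane, where $J_{ij} = |q_i-q_j|\,\IM z/(r_i^2r_j^2)$. A direct expansion gives Stewart's relation
\[
(1+\rho)\,r_3^2+(1-\rho)\,r_1^2 \ = \ 2L, \qquad \text{where } L = r_2^2+1-\rho^2.
\]
Define $\xi$ and $\eta$ by $1+\xi = (1+\rho)r_3^2/L$ and $1+\eta = 2r_2^2/L$. Then
\[
(J_{12},J_{23},J_{13}) \ = \ \tfrac12(J_{12}+J_{23})\cdot(1+\xi,\ 1-\xi,\ 1+\eta).
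\]
Up to additive constants, $\artanh\xi$ equals $\log r_3-\log r_1$, and $\artanh\eta$ equals $\log r_2$. The signed Jacobian of $(\log r_i,\log r_j)$ has the same sign for all $i<j$. So the Jacobian of $(\artanh\xi,\artanh\eta)$ has absolute value $J_{12}+J_{23}$, and the area element is
\[
\frac12\,F(\xi,\eta)\,\frac{d\xi\,d\eta}{(1-\xi^2)(1-\eta^2)}.
\]

To find the domain, write $z = \cos\delta+\zeta\sin\delta$. Then
\[
\eta \ = \ \frac{|\zeta|^2-1}{|\zeta|^2+1}, \qquad \xi \ = \ \eta\cos\delta-\chi\sin\delta, \qquad \text{where } \chi = \frac{2\RE\zeta}{|\zeta|^2+1}.
\]
By stereographic projection, $\zeta \mapsto (\chi,\eta)$ maps the upper half plane bijectively onto the unit disc. With $\xi = \cos\alpha$ and $\eta = \cos\beta$, the domain is therefore given by $\cos(\beta+\delta)<\cos\alpha<\cos(\beta-\delta)$. This is equivalent to $\delta_-<\delta<\delta_+$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{Thm:Lines}]
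Let $s = \log(\sin\alpha/\sin\beta)$. For $t>0$ let $\omega_t$ be the measure
\[
\tfrac12\,\one_{\{|s|\leq t\}}\,F(\cos\alpha,\cos\beta)\,\frac{d\alpha\,d\beta}{\sin\alpha\,\sin\beta}
\]
on $(0,\pi)^2$, and let $S_t(\delta) = \omega_t\{\delta_-<\delta<\delta_+\}$. By Lemma \ref{Lem:Coordinates}, $S_t(\delta) \to S(\delta)$ as $t\to\infty$.

We compute the distribution of $\delta_-$ under $\omega_t$. On the triangle $\alpha>\beta$, the functions $\gamma = \alpha-\beta \in (0,\pi)$ and $s \in \R$ are coordinates, and
\[
\frac{d\alpha\,d\beta}{\sin\alpha\,\sin\beta} \ = \ \frac{d\gamma\,ds}{\sin\gamma}.
\]
The laws of sines and cosines for a triangle with angles $\pi-\alpha$, $\beta$, $\gamma$ give
\begin{equation}\label{Equ:Sines}
\sin\beta \ = \ \frac{\sin\gamma}{\sqrt{1+e^{2s}-2e^s\cos\gamma}}, \qquad \sin\alpha \ = \ e^s\sin\beta.
\end{equation}
The map $(\alpha,\beta)\mapsto(\pi-\alpha,\pi-\beta)$ exchanges the triangles $\alpha>\beta$ and $\alpha<\beta$, and it preserves $\delta_-$ and $s$. Hence $\delta_-$ has the density
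\[
\Phi_t(\gamma) \ = \ \frac{1}{\sin\gamma}\int_{-t}^{t}H(\gamma,s)\,ds, \qquad
H \ = \ \frac{F(\cos\alpha,\cos\beta)+F(-\cos\alpha,-\cos\beta)}{2}.
\]

The function $F$ is even in $\xi$, strictly increasing in $|\xi|$, and convex in $\eta$. So $H$ depends only on $|\cos\alpha|$ and $|\cos\beta|$. It increases strictly with the first and weakly with the second. If $\gamma<\pi/2$, then replacing $\gamma$ by $\pi-\gamma$ strictly decreases both sines in \eqref{Equ:Sines}. Therefore
\begin{equation}\label{Equ:Compare}
H(\gamma,s) \ < \ H(\pi-\gamma,s) \qquad \text{for } 0<\gamma<\pi/2 \text{ and all } s \in \R.
\end{equation}

The reflection $\alpha\mapsto\pi-\alpha$ preserves $\omega_t$ and turns $\delta_+$ into $\pi-\delta_-$. So $\delta_+$ has the density $\Phi_t(\pi-\gamma)$. Since $\delta_-<\delta_+$ everywhere, we obtain for $0<\delta<\delta'\leq\pi/2$ that
\[
S_t(\delta')-S_t(\delta) \ = \ \omega_t\{\delta<\delta_-<\delta'\}-\omega_t\{\delta<\delta_+<\delta'\}
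\ = \ \int_\delta^{\delta'}\bigl(\Phi_t(\gamma)-\Phi_t(\pi-\gamma)\bigr)\,d\gamma.
\]
By \eqref{Equ:Compare}, the right hand side is negative and decreasing in $t$. Letting $t\to\infty$ gives $S(\delta')<S(\delta)$.
\end{proof}

In particular, the minimal area is
\[
S(\pi/2) \ = \ \frac12\int_{\xi^2+\eta^2<1}\frac{\sqrt{2+2\xi^2+(1+\eta)^2}}{(1-\xi^2)(1-\eta^2)}\,d\xi\,d\eta.
\]

\section{Outlook}\label{Sec:Outlook}

Several questions remain. We have not tried to optimize the constant $700$. Does $M_k/\pi^{2k}$ converge as $k\to\infty$, and are random planes asymptotically optimal? For real planes, Theorem \ref{Thm:Real} leaves the growth rate of the maximal volume undetermined. A real version of Proposition \ref{Prop:Key} could decide it, but the integral in Step 4 then has more than two variables.

Our method does not address the other half of Mikhalkin's problem, since the minimal volume requires an estimate for every plane rather than on average. All examples considered here are consistent with the possibility that the planes in Example \ref{Ex:Veronese} are minimal for every $k$.

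\end{document}
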